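\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Bmu}{\mathrm{Bun}_{G,\mu^{-1}}}
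\newcommand{\Igs}{\mathrm{Igs}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\FIC}{\mathcal{F}_{\mathrm{IC}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Eb}{\breve{E}}

\title{Intersection Cohomology of Igusa Stacks via Inertia and Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caraiani, Hamann and Zhang attach to a Shimura variety of PEL type AC a self-dual perverse sheaf on $\Bun_G$. Its stalks are the intersection cohomology of Igusa varieties, and a Hecke operator turns it into the intersection cohomology of the Shimura variety. We give a short proof of their theorem. The Baily--Borel stratification descends to the Igusa stack because it can be read off from the ramification of the prime-to-$p$ tower. What is needed about the boundary of Igusa varieties then follows from Verdier duality, with no use of toroidal boundary charts.
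\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Looijenga and Saper--Stern \cite{Loo,SS}, the intersection cohomology of a minimally compactified Shimura variety is its $L^2$-cohomology, and so is governed by the discrete automorphic spectrum. Igusa stacks \cite{Zha,DvHKZ,Kim} allow one to study the ordinary cohomology of Shimura varieties with the local methods of Fargues--Scholze \cite{FS}. Caraiani, Hamann and Zhang \cite{CHZ} have recently shown that intersection cohomology can be studied in the same way. From their main theorem they deduce a Mantovan product formula, torsion-vanishing results and Eichler--Shimura relations.

Their proof, which is the only one we know of, rests on a detailed study of degenerating abelian varieties over Igusa varieties. The purpose of this paper is to prove the same theorem without that study. Like them, we start from Zhang's minimally compactified Igusa stack and the description of its fibers. We need no description of the boundary in characteristic $p$.

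\subsection{The main theorem}
Let $(\sG,\sX)$ be a Shimura datum with Hodge cocharacter $\mu$, and let $d=\dim\sX$. Fix primes $\ell\neq p$ and an isomorphism $\mathbb{C}\simeq\overline{\Q}_p$. Put $G=\sG_{\Q_p}$, and let $E\subset\overline{\Q}_p$ be the completion of the reflex field. For a neat level $K$, let $\Sh_K\subset\Sh^*_K$ be the Shimura variety over $E$ and its minimal compactification. We work under the hypothesis of \cite{CHZ}.

\begin{assumption}\label{ass}
The datum $(\sG,\sX)$ is of PEL type AC, the group $G$ is unramified, and $\Sh_K^*\smallsetminus\Sh_K$ has codimension at least $2$.
\end{assumption}

Fix a neat tame level $K^p$, and let $k=\overline{\mathbb{F}}_p$. Let $\cS^*_{K^p}$ be the limit over $K_p$ of the diamonds attached to $\Sh^*_{K^pK_p,\Eb}$. Zhang \cite{Zha} constructs a cartesian diagram of v-stacks over $\Spd k$
\begin{equation}\label{eq:cart}
\begin{tikzcd}
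\cS^*_{K^p}\ar[r,"\pi_{\mathrm{HT}}"]\ar[d] & \Fl\ar[d,"h"]\\
\Igs^*\ar[r,"\overline{\pi}"] & \Bmu .
\end{tikzcd}
\end{equation}
Here $\Igs^*=\Igs^*_{K^p}$ is the minimally compactified Igusa stack, $\Fl$ is the flag variety over $\Eb$, and $h$ is the Beauville--Laszlo map. The open substack $\Bmu\subset\Bun_G$ is the union of the strata $i_b\colon\Bun_G^b\to\Bun_G$ with $b\in B(G,\mu^{-1})$. Sheaves on $\Bun^b_G$ are smooth representations of $J_b(\Q_p)$. This group also acts on the partial minimal compactification $\Ig^{b,*}$ of the perfect Igusa variety, which has dimension $d_b=\langle2\rho,\nu_b\rangle$. We write $\Ig^{b,*}_N$ for its version of finite level $N\subset J_b(\Q_p)$.

Let $\Lambda$ be a finite self-injective $\Z_\ell$-algebra. For a variety $V$ of pure dimension $n$, let $\IC_V$ be the intermediate extension of $\Lambda[n]$ from a smooth dense open subset. Set
\[
\IC(\sG,\sX)_{K^p}=\varinjlim_{K_p}R\Gamma\bigl(\Sh^*_{K^pK_p,\overline{E}},\IC\bigr),
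\qquad
V_{\IC,b}=\varinjlim_N R\Gamma\bigl(\Ig^{b,*}_N,\IC\bigr).
\]

\begin{theorem}[{Caraiani--Hamann--Zhang \cite[Theorem 1.2]{CHZ}}]\label{thm:main}
The Baily--Borel stratification of $\cS^*_{K^p}$ descends to $\Igs^*$. Let $\IC_{\Igs^*}$ be the intermediate extension of $\Lambda$ from the open stratum, and let $\FIC=\overline{\pi}_*\IC_{\Igs^*}\in\D_{\text{\rm\'et}}(\Bmu,\Lambda)$.
\begin{enumerate}
\item The complex $\FIC$ is Verdier self-dual. If $\Lambda$ is regular, it is universally locally acyclic over $\Spd k$.
\item It is perverse: $i_b^*\FIC\in\D^{\leq d_b}$ and $i_b^!\FIC\in\D^{\geq d_b}$ for all $b\in B(G,\mu^{-1})$.
\item There is an isomorphism $i_1^*T_\mu\FIC\simeq\IC(\sG,\sX)_{K^p}$, equivariant for $G(\Q_p)\times W_E$ and for the Hecke operators away from $p$.
\item For $b\in B(G,\mu^{-1})$ there is an isomorphism $i_b^*\FIC\simeq V_{\IC,b}[-d_b]$, equivariant for $J_b(\Q_p)$ and for the Hecke operators away from $p$.
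\end{enumerate}
\end{theorem}

\begin{remark}
In (3), the complex $\FIC$ is extended by zero to $\Bun_G$, and the Hecke operator $T_\mu$ has kernel $\Lambda[d]$. If $\sqrt p\in\Lambda$ and one uses the kernel $\Lambda[d](d/2)$, then the right-hand side is twisted by $(d/2)$, as in \cite[\S7.1]{CHZ}. We do not revisit the variants for other coefficients, or the applications, given in \cite[\S7]{CHZ}.
\end{remark}

\subsection{Proof ideas}
We describe the three steps, and what each owes to earlier work.

\subsubsection{The stratification}
In \cite{CHZ}, descent of the stratification is reduced to the statement that the full group of self-quasi-isogenies preserves the boundary strata of $\Ig^{b,*}$. This is proved in \cite[\S4]{CHZ} by extending the action to partial toroidal compactifications.

We use the tower of tame levels instead. It exists over $\Igs^*$, so its inertia groups are invariants of points of $\Igs^*$. On the Shimura variety these groups are classical, see \cite[\S3.7]{Pin}. We observe that the parabolic attached to a boundary point is the normalizer of the $\ell$-adic Lie algebra of its inertia group. The stratification therefore descends.

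\subsubsection{Self-duality}
Following \cite{CHZ}, we study a sheaf on $\Igs^*$ by pulling it back to $[\cS^*_{K^p}/K_p]$ and pushing it forward to the coarse quotient. We set this up once, in a form that also applies to the Igusa tower. The intersection pairing is built by the obstruction argument of Goresky--MacPherson \cite{GM}, and it is perfect because it is so at finite level. This replaces the theory of stratified reflexive sheaves in \cite{CHZ}. Their criterion for local acyclicity is not needed either, since that property of $\FIC$ can be seen on its stalks.

\subsubsection{The stalks}
Caraiani, Hamann and Zhang discovered that each Igusa variety has open image in $\Igs^*$, and used this to find the dimensions of its boundary strata. We keep both ideas. They prove openness by comparing the Newton stratifications of the generic and special fibers. We obtain it from a form of invariance of domain, which uses only normality and the equality $\dim\Ig^{b,*}=d_b$.

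One must then recognize the resulting complex on $\Ig^{b,*}_N$ as the intersection complex. In \cite{CHZ} this requires an analogue of Pink's formula for Igusa varieties. Here the complex inherits self-duality from $\Igs^*$, so only the support conditions have to be checked. The concluding steps, which use overconvergence, Artin vanishing and base change, follow \cite{CHZ}. The treatment of the orientation and of the Weil group follows \cite[\S8]{DvHKZ}.

\subsection{Organization of the paper}
The sheaf theory is in \S\ref{sec:prelim}, and inertia groups are computed in \S\ref{sec:Sh}. In \S\ref{sec:Igs} we construct $\IC_{\Igs^*}$ and show that it is self-dual. In \S\ref{sec:Ig} we restrict it to Igusa varieties. The proof of Theorem~\ref{thm:main} is completed in \S\ref{sec:proof}.

\section*{Notation and conventions}
We write $\D(Y)=\D_{\text{\rm\'et}}(Y,\Lambda)$, with its standard $t$-structure, and assume $\Lambda\ne0$. All functors are derived. We use the six functors of \cite{Sch}, extended to stacky maps as in \cite{Mann}. Dualizing complexes and Verdier duals are denoted by $\omega$ and $\DD$. In statements about duality we omit Tate twists, which are trivial over $k$ and $\Eb$. We do not distinguish a locally profinite group from its v-sheaf. As in \cite{CHZ}, we do not distinguish a Shimura variety from the finite union of copies of it that represents the PEL moduli problem.

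Since $\Lambda$ is self-injective, Verdier duality on a variety is an involution of $\D^b_c$ which exchanges the two halves of the perverse $t$-structure \cite{BBD}, \cite[Exp.~XVII]{ILO}. In particular $\IC_V$ is self-dual.

For an affine $k$-scheme $V$, the v-sheaves $V^\diamond\subset V^\dagger$ send $(A,A^+)$ to $V(A^+)$ and $V(A^\circ)$. They depend only on the perfection of $V$, as does the \'etale site.

\section{Preliminaries}\label{sec:prelim}

\subsection{Deligne's complex}
Let $Y$ be a scheme or a small v-stack. A \emph{filtration} on $Y$ is a bounded function $c\colon|Y|\to\Z_{\geq0}$ such that each $U_m=\{c\leq m\}$ is open. Let $j_m\colon U_{m-1}\to U_m$ be the inclusion, and define $\cP_m\in\D(U_m)$ by
\[
\cP_0=\Lambda,\qquad \cP_m=\tau_{\leq m-1}j_{m*}\cP_{m-1}.
\]
\emph{Deligne's complex} $\cP_Y$ is $\cP_m$ for $m\gg0$. It lies in $\D^{\geq0}$, restricts to $\cP_m$ on $U_m$, and satisfies the support condition
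\begin{equation}\label{eq:supp}
A|_{U_0}\in\D^{\leq0},\qquad A|_{U_m}\in\D^{\leq m-1}\quad(m\geq1).
\end{equation}

\begin{lemma}\label{lem:rigid}
If $A\in\D(Y)$ satisfies \eqref{eq:supp}, then restriction to $U_0$ identifies the mapping space $\Map(A,\cP_Y)$ with the discrete set $\Hom(\cH^0(A|_{U_0}),\Lambda)$.
\end{lemma}

\begin{proof}
By adjunction, $\Map(A|_{U_m},\cP_m)=\Map(A|_{U_m},j_{m*}\cP_{m-1})=\Map(A|_{U_{m-1}},\cP_{m-1})$.
\end{proof}

In particular, an endomorphism of $\cP_Y$ that is invertible on $U_0$ is invertible.

\subsection{Analytification}
We consider two situations.
\begin{itemize}
\item[(A)] $L=\Eb$, the variety $V$ is projective over $L$, and $V^{\an}$ is the associated diamond.
\item[(B)] $L=k(\!(t)\!)$, the variety $V=\Spec R$ is affine over $k$, and $V^{\an}=V^\diamond\times_{\Spd k}\Spd L$. This is the diamond of the affinoid with ring of functions $R(\!(t)\!)$.
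\end{itemize}
In both cases $V^\an$ is open in the analytification of $V_L$, and duality on it is taken relative to $\Spd L$. The map $\Spd L\to\Spd k$ is cohomologically smooth \cite[\S24]{Sch}. Let $C$ be a completed algebraic closure of $L$, and let $\overline V$ be $V_C$ in case (A) and $V$ in case (B). Pullback is a $t$-exact functor $A\mapsto A^\an$. We recall the comparison theorems for it.

\begin{lemma}\label{lem:an}
On bounded constructible complexes, $A\mapsto A^\an$ commutes with pushforward along open immersions and with Verdier duality, and $R\Gamma(\overline V,A)\simeq R\Gamma(V^\an_C,A^\an)$.
\end{lemma}

\begin{proof}
Extension of the ground field and analytification commute with $e_*$ for any map $e$ of varieties \cite[Theorem 3.8.1]{Hub}. For duality, embed $V$ as a closed subvariety of a smooth variety. It then suffices to treat the functor $R\mathcal{H}om(-,\Lambda)$ on the latter. Resolving, we may assume that the complex is $e_!\Lambda$ with $e$ \'etale, and then $R\mathcal{H}om(e_!\Lambda,\Lambda)=e_*\Lambda$. The last assertion is \cite[Theorem 3.7.2]{Hub} in case (A). In case (B) it is \cite[Proposition 4.2]{GLtub} together with \cite[Theorem 19.5]{Sch}.
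\end{proof}

\begin{lemma}\label{lem:closed}
In case (B), let $Z\subset|V|$ be a subset whose preimage under the support map $|V^\an|\to|V|$ is closed. Then $Z$ is closed.
\end{lemma}

\begin{proof}
The support map factors through the Berkovich spectrum $\mathcal{M}(R(\!(t)\!))$, which is a quotient of $|V^\an|$. Let $\mathcal{M}(R)$ be the space of multiplicative non-archimedean seminorms on $R$ bounded by $1$. The formula $|\sum f_it^i|=\max|f_i||t|^i$ defines a continuous map $\mathcal{M}(R)\to\mathcal{M}(R(\!(t)\!))$ which preserves supports. So the preimage of $Z$ in $\mathcal{M}(R)$ is closed.

For a prime $\mathfrak p$, let $|\cdot|_{\mathfrak p}$ be the trivial norm of $R/\mathfrak p$. The map $\mathfrak p\mapsto|\cdot|_{\mathfrak p}$ is continuous for the constructible topology, so $Z$ is closed in that topology. It remains to see that $Z$ is stable under specialization. Let $\mathfrak p\in Z$ and $\mathfrak p\subsetneq\mathfrak q$. Choose a discrete valuation $v$ of $\operatorname{Frac}(R/\mathfrak p)$ whose ring dominates $(R/\mathfrak p)_{\mathfrak q}$. For $0<\epsilon<1$ the seminorm $\epsilon^{v(\cdot)}$ has support $\mathfrak p$, and it tends to $|\cdot|_{\mathfrak q}$ as $\epsilon\to0$. Hence $\mathfrak q\in Z$.
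\end{proof}

\subsection{Charts}
Let $Y$ be a v-stack with a map to $\Bun_G$ that is compactifiable, representable in locally spatial diamonds and of finite $\mathrm{dim.trg}$. Duality on $Y$ is taken relative to $\Spd k$.

\begin{definition}
A \emph{chart of dimension $n$} of $Y$ consists of the following data.
\begin{enumerate}
\item A pro-$p$ group $\Gamma$ and a tower of geometrically normal varieties $V_N$ of pure dimension $n$, as in (A) or (B), indexed by the open subgroups $N\subset\Gamma$. The transition maps are finite, $\Gamma$ acts on the tower, and $V_N=(\varprojlim V_{N'})/N$. We put $\cV_N=V_N^\an$ and $\cV_\infty=\varprojlim\cV_N$.
\item A map $u\colon[\cV_\infty/\Gamma]\to Y\times\Spd L$ over $\Spd L$ which is separated, representable in locally spatial diamonds and cohomologically smooth, with $u^!\Lambda\simeq\Lambda[2n]$.
\end{enumerate}
The chart is \emph{surjective} if $|\cV_\infty|\to|Y|$ is. In that case $\cV_\infty\to Y$ is a v-cover, because cohomologically smooth maps are universally open \cite[Proposition 23.11]{Sch}.
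\end{definition}

A chart gives maps $Y\xleftarrow{u_N}[\cV_\infty/N]\xrightarrow{q_N}\cV_N$, and hence functors
\[
\Phi_N=q_{N*}u_N^*\colon\D(Y)\to\D(\cV_N).
\]
We call filtrations on $Y$ and $V_\Gamma$ \emph{compatible} if they have the same pullback to $\cV_\infty$. We then filter $V_N$ and $\cV_N$ by pullback. For $m\geq1$, let $\Lambda_{\geq m}$ be the quotient of $\Lambda$ by the extension by zero of $\Lambda|_{U_{m-1}}$.

\begin{proposition}\label{prop:chart}
Fix a chart of dimension $n$ of $Y$, and let $A\in\D(Y)$.
\begin{enumerate}
\item If $x$ is a geometric point of $\cV_\infty$ with stabilizer $I\subset\Gamma$, then $\cH^i(\Phi_NA)_x=\cH^i(A)_x^{I\cap N}$. Hence $\Phi_N$ is $t$-exact, $\Phi_N\Lambda=\Lambda$, and $A|_{\cV_\infty}=\varinjlim_N(\Phi_NA)|_{\cV_\infty}$.
\item We have $\Phi_N(\DD A)\simeq\DD(\Phi_NA)[-2n]$.
\end{enumerate}
If $Y$ and $V_\Gamma$ carry compatible filtrations $c$, then moreover:
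\begin{enumerate}
\setcounter{enumi}{2}
\item We have $\Phi_N\cP_Y\simeq\cP_{\cV_N}\simeq\cP_{V_N}^\an$, by isomorphisms extending the identity of $\Lambda$.
\item The complex $\Phi_N(\DD\Lambda_{\geq m})$ lies in $\D^{\geq2m}$ if and only if $\{c\geq m\}\subset V_N$ has dimension at most $n-m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Factor $q_N$ as $[\cV_\infty/N]\to\cV_N\times[*/N]\to\cV_N$. The first map pulls back to $\cV_\infty\to\cV_N$ on a pro-\'etale cover, so it is proper and quasi-pro-\'etale. The second is a base change of $[*/N]\to*$, which is cohomologically proper since $N$ is pro-$p$. Therefore $q_{N*}=q_{N!}$, by \cite[Proposition 9.7, Lemma 9.8, Proposition 10.9]{Mann}. In particular $q_{N*}$ commutes with base change and with duality.

(1) The fiber of $q_N$ over the image of $x$ is $[x/(I\cap N)]$, with trivial action. By descent along $x\to[x/(I\cap N)]$, the cohomology of a sheaf on this stack is the continuous cohomology of $I\cap N$ with values in its stalk, a discrete module. This vanishes in positive degrees because $\ell\neq p$. The formula follows for sheaves, and then for complexes by left-completeness. The same computation shows that $q_{N*}$ is $t$-exact over any open subset of $\cV_N$.

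(2) Duality commutes with the smooth base change $\Spd L\to\Spd k$ \cite[Propositions 23.16, 23.17]{Sch}. Next, $u^!=u^*[2n]$ gives $u^*\DD\simeq\DD u^*[-2n]$. Finally, duality commutes with the \'etale pullback to $[\cV_\infty/N]$ and with $q_{N*}$.

(3) Both $u_N^*$ and $q_{N*}$ preserve $\Lambda$ and commute with truncation. They also commute with $j_{m*}$, the first by smooth base change and the second by composition of direct images. This gives the first isomorphism, and Lemma~\ref{lem:an} gives the second.

(4) Let $i\colon Z\to V_N$ be the inclusion of $\{c\geq m\}$. By (1), (2) and Lemma~\ref{lem:an}, the complex in question is $(i_*\omega_Z)^\an[-2n]$. The lowest nonzero cohomology sheaf of $\omega_Z$ is in degree $-2\dim Z$. It has a nonzero stalk at some closed point, and closed points lift to $\cV_N$.
\end{proof}

For a surjective chart, part (1) shows that the functors $\Phi_N$ jointly detect isomorphisms and membership in $\D^{\geq a}$. We can now prove the form of invariance of domain that we need.

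\begin{proposition}\label{prop:domain}
Let $Z\subset Y$ be a locally closed substack. If $Y$ and $Z$ both admit surjective charts, of any dimensions, then $Z$ is open in $Y$.
\end{proposition}

\begin{proof}
We first show that $\omega_Y\in\D^{\geq0}$ and that $\mathcal{L}_Y=\cH^0(\omega_Y)$ pulls back to $\Lambda$ on $\cV_\infty$. Let $j$ be the inclusion of the smooth locus of $V_N$. The complement has dimension less than $n$, so its dualizing complex lies in $\D^{\geq2-2n}$. By excision, $\omega_{V_N}[-2n]$ lies in $\D^{\geq0}$, and its $\cH^0$ is $R^0j_*\Lambda$. This equals $\Lambda$ by normality. Since $\Phi_N\omega_Y\simeq\omega_{V_N}^\an[-2n]$, we get $\omega_Y\in\D^{\geq0}$ and $\Phi_N\mathcal{L}_Y\simeq\Lambda$ for all $N$. Thus a stalk $\mathcal{L}_{Y,x}$ is the increasing union of the submodules $\mathcal{L}_{Y,x}^{I\cap N}$, all of the same finite cardinality. So they are all equal, and $\Lambda\simeq(\Phi_\Gamma\mathcal{L}_Y)|_{\cV_\infty}\to\mathcal{L}_Y|_{\cV_\infty}$ is an isomorphism. The same holds for $Z$ with its own chart. In particular all stalks of $\mathcal{L}_Z$ are nonzero.

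Choose an open substack $W\subset Y$ such that $i\colon Z\to W$ is closed, and let $j'$ be the inclusion of the complement. All terms of the triangle $i_*\omega_Z\to\omega_W\to j'_*j'^*\omega_W$ lie in $\D^{\geq0}$. Hence $i_*\mathcal{L}_Z$ is a subsheaf of $\mathcal{L}_Y|_W$, with support exactly $|Z|$. On the chart $\cV_\infty$ of $Y$, it becomes a subsheaf of a constant sheaf. The set of points where such a subsheaf has nonzero stalk is open. Since $|\cV_\infty|\to|Y|$ is a quotient map \cite[Proposition 12.9]{Sch}, the subset $|Z|$ is open.
\end{proof}

\section{Minimal compactifications of Shimura varieties}\label{sec:Sh}

\subsection{The boundary strata}
Let $K$ be neat. We recall some classical facts from \cite{BB} and \cite[\S3]{Pin}. The variety $\Sh_K^*$ is normal and projective, and it is the quotient of $\Sh^*_{K'}$ by $K/K'$ for any open normal subgroup $K'\subset K$. Over $\Sh_K$ this action is free. We have
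\[
\Sh_K^*(\mathbb{C})=\sG(\Q)\backslash\sX^*\times\sG(\A_f)/K,
\]
where $\sX^*$ is the disjoint union of the rational boundary components, including the components of $\sX$ itself. The stabilizer of a boundary component $\sF$ has finite index in $\sP(\mathbb{R})$ for a rational parabolic $\sP$. The unipotent radical $\mathsf U$ of $\sP$ acts trivially on $\sF$.

For $g\in\sG(\A_f)$, put $\Gamma_g=\sG(\Q)\cap gKg^{-1}$. The stabilizer of $\sF$ in $\Gamma_g$ acts on $\sF$ through a discrete group, which is torsion-free by neatness. Consequently
\begin{equation}\label{eq:Delta}
\text{every point of $\sF$ has the same stabilizer $\Delta$ in $\Gamma_g$.}
\end{equation}

The images of the sets $\sF\times\{g\}$ are the \emph{strata}. They are smooth and locally closed, and the boundary of a stratum is a union of strata of smaller dimension. The \emph{type} of a stratum is the $\sG(\Q)$-conjugacy class $[\sP]$, and it determines the dimension. Let $c(y)$ be the codimension of the stratum through $y$. This is a filtration on $\Sh^*_K$, defined over $E$ and preserved by the Hecke maps, with $\{c=0\}=\Sh_K$.

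Finally, the stratification is topologically locally trivial: near each point, $\Sh_K^*(\mathbb{C})$ is the product of a ball in the stratum with a stratified cone, compatibly with the strata. See for instance \cite[\S22]{GHM}. This has the following standard consequence.

\begin{lemma}\label{lem:ICSh}
We have $\cP_{\Sh^*_K}[d]\simeq\IC_{\Sh_K^*}$.
\end{lemma}

\begin{proof}
We may work over $\mathbb{C}$, and by Artin's comparison theorem in the complex topology. Let $i$ be the inclusion of a stratum of codimension $m\geq1$. By local triviality, $B=i^*j_{m*}\cP_{m-1}$ has locally constant cohomology sheaves. So do $i^*\cP=\tau_{\leq m-1}B$ and $i^!\cP=(\tau_{\geq m}B)[-1]$. The stratum is smooth of dimension $d-m$. Hence $i^*\cP[d]$ is in perverse degrees $\leq-1$ and $i^!\cP[d]$ is in perverse degrees $\geq1$. This characterizes the intermediate extension \cite[1.4.24]{BBD}.
\end{proof}

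\subsection{Inertia groups}
Let $y$ be a geometric point of $\Sh^*_{K,\mathbb{C}}$. The group $K$ acts transitively on the lifts of $y$ to $\varprojlim_{K'}\Sh^*_{K'}$. Let $I_y\subset K$ be the stabilizer of a lift; it is well defined up to conjugacy.

For a compact subgroup $I\subset\sG(\A_f)$, the image of $I$ in $\sG(\Q_\ell)$ is an $\ell$-adic Lie group. Let $\mathsf Q(I)$ be the normalizer of its Lie algebra in the algebraic group $\sG_{\Q_\ell}$.

\begin{proposition}\label{prop:inertia}
If $y$ lies in a stratum of type $[\sP]$, then $\mathsf Q(I_y)$ is conjugate to $\sP_{\Q_\ell}$. If $K=K^pK_p$ with $K_p$ pro-$p$, then $\mathsf Q(I_y\cap K^p)=\mathsf Q(I_y)$.
\end{proposition}

\begin{proof}
Let the stratum of $y$ be the image of $\sF\times\{g\}$. For $K'\subset K$ open and normal, let $Z_{K'}$ be the image of $\sF\times\{g\}$ at level $K'$. By the double coset description and \eqref{eq:Delta}, the stabilizer in $K/K'$ of any complex point of $Z_{K'}$ is the image of $g^{-1}\Delta g$. Fixed loci are closed subvarieties, so the same holds for all geometric points of $Z_{K'}$. Lifting $y$ to $\varprojlim Z_{K'}$, we find that $I_y$ is the closure of $g^{-1}\Delta g$.

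Let $\mathfrak d$ be the Lie algebra of the closure of $\Delta$ in $\sG(\Q_\ell)$. We must show that its normalizer $\mathsf Q$ is $\sP_{\Q_\ell}$. Since $\Gamma_g\cap\mathsf U(\Q)\subset\Delta\subset\sP(\Q)$, we have
\[
\operatorname{Lie}\mathsf U_{\Q_\ell}\subset\mathfrak d\subset\operatorname{Lie}\sP_{\Q_\ell}.
\]
An element of $\sP(\Q)$ that stabilizes $\sF$ commensurates $\Gamma_g$ and normalizes the pointwise stabilizer of $\sF$. It therefore commensurates $\Delta$ and normalizes $\mathfrak d$. Such elements are Zariski dense in $\sP$, so $\mathsf Q\supset\sP_{\Q_\ell}$.

Suppose that the inclusion is strict. Over $\overline{\Q}_\ell$, choose a maximal torus of $\sP$. Then there is a root $\alpha$ of $\mathsf U$ such that $-\alpha$ is a root of $\mathsf Q$. Hence $\mathfrak d\otimes\overline{\Q}_\ell$ contains $[\mathfrak g_{-\alpha},[\mathfrak g_{-\alpha},\mathfrak g_\alpha]]=\mathfrak g_{-\alpha}$. This contradicts $\mathfrak d\subset\operatorname{Lie}\sP_{\Q_\ell}$.

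For the second assertion, note that $I_y/(I_y\cap K^p)$ is pro-$p$. A pro-$p$ quotient of a compact $\ell$-adic Lie group is finite. So the images of $I_y$ and $I_y\cap K^p$ in $\sG(\Q_\ell)$ have the same Lie algebra.
\end{proof}

\section{Minimally compactified Igusa stacks}\label{sec:Igs}

\subsection{Recollections}\label{ss:inputs}
Let $b\in B(G,\mu^{-1})$. For a small compact open subgroup $N\subset J_b(\Q_p)$, the Igusa variety $\Ig^b_N$ is a finite \'etale cover of a central leaf. It is smooth of pure dimension $d_b$ \cite{Mant,Ham}. The variety $\Ig_N^{b,*}$ is the normalization in $\Ig^b_N$ of the partial minimal compactification of the leaf. It is normal, contains $\Ig_N^b$ as a dense open subset, and is affine \cite[\S3.3]{CS}, \cite[\S3.3]{San}. The scheme $\Ig^{b,*}$ is the perfection of $\varprojlim_N\Ig^{b,*}_N$, and $\Ig^{b,*}/N$ is the perfection of $\Ig^{b,*}_N$. The maps changing $N$ or $K^p$ are finite, and are \'etale over $\Ig^b_N$.

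The following theorem contains everything that we use about $\Igs^*$.

\begin{theorem}[{Zhang \cite[Theorem 9.40, Proposition 9.47, \S10]{Zha}}]\label{thm:Zhang}
Under Assumption~\ref{ass}, the v-stacks $\Igs^*_{K^p}$ form a tower over $\Bmu$ with an action of $\sG(\A_f^p)$, and the following hold.
\begin{enumerate}
\item The map $\overline\pi$ is proper, representable in spatial diamonds and of finite $\mathrm{dim.trg}$. Diagram~\eqref{eq:cart} is cartesian. It is equivariant for $\sG(\A_f^p)\times G(\Q_p)$, where $G(\Q_p)$ acts trivially on the bottom row.
\item The fiber of $\overline\pi$ over $b\colon\Spd k\to\Bmu$ is $\Ig^{b,*,\dagger}$, equivariantly for $\sG(\A_f^p)\times J_b(\Q_p)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:Frob}
The stack $\Igs^*$ is defined over the residue field $\mathbb{F}_q$ of $E$. Up to canonical compactification, it is the relative affinization over $\Bun_G$ of a moduli stack $\Igs^\circ$ of abelian varieties up to $p$-power quasi-isogeny. So maps over $\Bun_G$ between such compactifications, or between their fibers, are determined by their restrictions to $\Igs^\circ$. This reduces the equivariance statements above to the moduli description.

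It also gives the compatibility with Frobenius needed for the Weil group action. The absolute Frobenius of $\Bun_G$ is canonically the identity. The absolute $q$-Frobenius of $\Igs^\circ$ is then the identity over $\Bun_G$, by means of the Frobenius isogeny; see \cite[\S5.2]{DvHKZ} and \cite[\S1]{Kim}. The same is therefore true of $\Igs^*$. Let $\varphi$ denote the $q$-Frobenius of the first factor of $\Fl=\Fl_E\times_{\Spd\mathbb{F}_q}\Spd k$, and likewise for $\cS^*_{K^p}$ and $\Spd\Eb$. We conclude that \eqref{eq:cart} is equivariant for $\varphi$, acting trivially on the bottom row.
\end{remark}

We also recall the properties of the Beauville--Laszlo map.

\begin{lemma}\label{lem:BL}
The map $h\colon[\Fl/G(\Q_p)]\to\Bmu\times\Spd\Eb$ is separated, representable in locally spatial diamonds and cohomologically smooth, with $h^!\Lambda\simeq\Lambda[2d]$. Its geometric fibers are nonempty and connected.
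\end{lemma}

\begin{proof}
Since $\mu$ is minuscule, the Hecke stack of type $\mu$ over $\Bun_G\times\Spd\Eb$ is a bundle of $d$-dimensional flag varieties with structure group $G$. Its relative dualizing complex is $\Lambda[2d]$, because the connected group $G$ acts trivially on the orientation of the flag variety. The map $h$ is the restriction of this bundle to the open substack where the modified $G$-bundle is trivial. Its fibers are the $p$-adic period domains. For $b\in B(G,\mu^{-1})$ they are nonempty \cite[Proposition A.9]{Rap} and geometrically connected \cite[Theorem 1.1]{GLconn}.
\end{proof}

Choose a small open pro-$p$ subgroup $\Gamma\subset G(\Q_p)$. By Theorem~\ref{thm:Zhang}(1) and Lemma~\ref{lem:BL}, the varieties $V_N=\Sh^*_{K^pN,\Eb}$ form a surjective chart of $\Igs^*$ of dimension $d$, with $\cV_\infty=\cS^*_{K^p}$. We call it the \emph{Shimura chart}.

\subsection{The Baily--Borel stratification}
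For a geometric point $x$ of $\Igs^*$, let $\Sigma(x)$ be the $K^p$-set of lifts of $x$ to $\varprojlim_{K'^p}\Igs^*_{K'^p}$.

\begin{proposition}\label{prop:descent}
The type $[\sP]$ of a point of $\cS^*_{K^p}$ depends only on its image in $|\Igs^*|$. The function $c$ descends to a filtration on $\Igs^*$. For a geometric point $x$ of $\Igs^*$ that lifts to $\cS^*_{K^p}$, the value $c(x)$ is determined by the $K^p$-set $\Sigma(x)$.
\end{proposition}

\begin{proof}
Choose a lift of $x$ to $\cS^*_{K^p}$, and let $y$ be its image in $\Sh^*_{K^p\Gamma}$. Since \eqref{eq:cart} is cartesian at every tame level, $\Sigma(x)$ is the fiber of the full Shimura tower over this lift. Thus $\Sigma(x)\simeq K^p/(I_y\cap K^p)$. By Proposition~\ref{prop:inertia}, this $K^p$-set determines $\sP_{\Q_\ell}$ up to conjugacy. Rational parabolics that become conjugate over an extension field are conjugate over $\Q$ \cite[Th\'eor\`eme 4.13]{BT}. So $\Sigma(x)$ determines $[\sP]$, and hence $c$.

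Two points of $|\cS^*_{K^p}|$ with the same image are represented by two lifts of one geometric point \cite[Proposition 12.10]{Sch}. They therefore have the same type. The sets $\{c\leq m\}\subset|\Igs^*|$ are open because $|\cS^*_{K^p}|\to|\Igs^*|$ is a quotient map.
\end{proof}

\begin{definition}
We put $\Igs=\{c=0\}\subset\Igs^*$ and $\IC_{\Igs^*}=\cP_{\Igs^*}$.
\end{definition}

This is the complex of \cite{CHZ}. Indeed, their strata are the images of the loci of fixed type in $\cS^*_{K^p}$. They glue the standard $t$-structures on the strata, shifted by the codimension $c$, and take the intermediate extension of $\Lambda$. For any such glued $t$-structure the result is Deligne's complex \cite[1.4.23, 2.1.11]{BBD}.

\begin{corollary}\label{cor:ICSh}
For the Shimura chart, $\Phi_N\IC_{\Igs^*}\simeq\IC_{V_N}^\an[-d]$. Moreover $\IC_{\Igs^*}$ is overconvergent: its pullback to any geometric point $\Spa(C',C'^+)$ is constant.
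\end{corollary}

\begin{proof}
The first claim is Proposition~\ref{prop:chart}(3) with Lemma~\ref{lem:ICSh}. By Proposition~\ref{prop:chart}(1), the pullback of $\IC_{\Igs^*}$ to the v-cover $\cS^*_{K^p}$ is then a filtered colimit of complexes pulled back from schemes. Such complexes are constant on geometric points.
\end{proof}

\subsection{Verdier self-duality}
We first orient the open stratum. For the good reduction locus this is done in \cite[\S8.3]{DvHKZ}.

\begin{lemma}\label{lem:orient}
We have $\omega_{\Igs}\simeq\Lambda$.
\end{lemma}

\begin{proof}
Let $\cS_{K^p}\subset\cS^*_{K^p}$ be the open Shimura variety. The stack $[\cS_{K^p}/G(\Q_p)]$ is \'etale locally a smooth rigid space of dimension $d$ over $\Eb$. The canonical orientations of such spaces are compatible with \'etale maps, so its dualizing complex relative to $\Eb$ is $\Lambda[2d]$. The map $[\cS_{K^p}/G(\Q_p)]\to\Igs\times\Spd\Eb$ is a base change of $h$, and it also has relative dualizing complex $\Lambda[2d]$. Hence $\omega_{\Igs}$ pulls back to $\Lambda$ along the composite
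\[
[\cS_{K^p}/G(\Q_p)]\to\Igs\times\Spd\Eb\to\Igs .
\]
In particular $\omega_{\Igs}$ is a local system.

Both maps are v-covers with connected geometric fibers. For the first this is Lemma~\ref{lem:BL}. For the second, the fibers are quotients of a punctured perfectoid open disc. A trivialization of a pulled-back local system is constant on connected fibers. Its two pullbacks to the self-product of the cover therefore agree, and it descends.
\end{proof}

\begin{theorem}\label{thm:dual}
The complex $\IC_{\Igs^*}$ is Verdier self-dual.
\end{theorem}

\begin{proof}
Write $\cP=\IC_{\Igs^*}$ and $\omega=\omega_{\Igs^*}$. Proposition~\ref{prop:chart}(4) for the Shimura chart shows that
\begin{equation}\label{eq:codim}
\DD\Lambda_{\geq m}\in\D^{\geq2m}(\Igs^*)\qquad(m\geq1).
\end{equation}
Lemma~\ref{lem:orient} gives a perfect pairing $\cP\otimes\cP\to\omega$ on $U_0$. Suppose that it has been extended to $U_{m-1}$. On $U_m$ we then have a map $\cP\otimes\cP\to j_{m*}j_m^*\omega$, and a triangle
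\[
\omega\to j_{m*}j_m^*\omega\to(\DD\Lambda_{\geq m})[1].
\]
On $U_m$ the complex $\cP\otimes\cP$ lies in $\D^{\leq2m-2}$, while the third term lies in $\D^{\geq2m-1}$. So the map lifts to $\omega$. By induction we obtain a map $\alpha\colon\cP\to\DD\cP$ which is an isomorphism on $U_0$.

By Proposition~\ref{prop:chart}(2), Corollary~\ref{cor:ICSh}, Lemma~\ref{lem:an} and the self-duality of $\IC_{V_N}$, both $\Phi_N\cP$ and $\Phi_N\DD\cP$ are isomorphic to $\IC_{V_N}^\an[-d]\simeq\cP_{\cV_N}$. Thus $\Phi_N(\alpha)$ is identified with an endomorphism of $\cP_{\cV_N}$ that is invertible on $\{c=0\}$. It is invertible by Lemma~\ref{lem:rigid}. This holds for all $N$, so $\alpha$ is an isomorphism.
\end{proof}

\section{Partial compactifications of Igusa varieties}\label{sec:Ig}

Fix $b\in B(G,\mu^{-1})$. In this section we are in situation (B), with $V_N=\Ig^{b,*}_N$ and $\cV_\infty=\Ig^{b,*,\diamond}\times\Spd L$. The ring $\mathcal{O}(\Ig^{b,*})$ is integral over a finitely generated $k$-algebra. Hence
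\[
a\colon\Ig^{b,*,\diamond}\to\Ig^{b,*,\dagger}
\]
is a quasicompact open immersion, defined by finitely many inequalities $|f|\leq1$. Through $a$, Theorem~\ref{thm:Zhang}(2) gives a map $[\cV_\infty/J_b(\Q_p)]\to\Igs^*\times\Spd L$.

\subsection{The Igusa chart}

\begin{proposition}\label{prop:Igchart}
For a small enough open pro-$p$ subgroup $\Gamma\subset J_b(\Q_p)$, this map makes $(V_N)_{N\subset\Gamma}$ a chart of $\Igs^*$ of dimension $d_b$. There is a $J_b(\Q_p)$-invariant filtration on $\Ig^{b,*}$ which descends to a filtration on $V_\Gamma$ compatible with $c$.
\end{proposition}

\begin{proof}
We have $\Bun_G^b=[*/\mathcal J_b]$, where $\mathcal J_b$ is the semidirect product of $J_b(\Q_p)$ with an iterated extension of positive Banach--Colmez spaces, of total dimension $d_b$ \cite[Propositions III.5.1, III.5.3]{FS}. So $[*/\Gamma]\to\Bun^b_G$ is separated, representable in locally spatial diamonds and cohomologically smooth of dimension $d_b$. Its dualizing complex is a smooth character of $\Gamma$ in degree $-2d_b$. We shrink $\Gamma$ so that the character is trivial.

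By base change and restriction along $a$, we obtain a chart of dimension $d_b$ of $\Igs^{*,b}=\overline\pi^{-1}(\Bun_G^b)$. Its image $Z$ is open in $\Igs^{*,b}$, hence locally closed in $\Igs^*$. Both $Z$ and $\Igs^*$ have surjective charts. By Proposition~\ref{prop:domain}, $Z$ is open in $\Igs^*$. This proves the first claim.

Let $x\colon\Spa(C',C'^+)\to\cV_\infty$ be a geometric point, chosen large enough that its image in $\Igs^*$ lifts to $\cS^*_{K^p}$. By Theorem~\ref{thm:Zhang}(2), $\Sigma(x)$ is the set of lifts of $\Spec\mathcal{O}_{C'}\to\Ig^{b,*}_{K^p}$ to $\varprojlim_{K'^p}\Ig^{b,*}_{K'^p}$. The transition maps are integral, so this is also the set of lifts of $\Spec C'\to\Ig^{b,*}_{K^p}$. Up to isomorphism, this $K^p$-set depends only on the support of $x$ in $|\Ig^{b,*}|$.

By Proposition~\ref{prop:descent}, the pullback of $c$ to $\cV_\infty$ therefore comes from a function on $|\Ig^{b,*}|$. This function is $J_b(\Q_p)$-invariant, because $|\cV_\infty|\to|\Igs^*|$ is. So it descends to $|V_\Gamma|$. The subset $\{c\geq m\}\subset|V_\Gamma|$ has closed preimage in $|\cV_\infty|$, hence also in the quotient $|\cV_\Gamma|$. It is closed by Lemma~\ref{lem:closed}.
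\end{proof}

We call this chart the \emph{Igusa chart}.

\subsection{The intersection complex}
We do not need to identify the filtration on $V_N$, nor to know that its strata are smooth.

\begin{theorem}\label{thm:ICIg}
For the Igusa chart, $\cP_{V_N}[d_b]\simeq\IC_{V_N}$. Hence $\Phi_N\IC_{\Igs^*}\simeq\IC_{V_N}^\an[-d_b]$.
\end{theorem}

\begin{proof}
Put $n=d_b$ and $A=\cP_{V_N}[n]$. By \eqref{eq:codim} and Proposition~\ref{prop:chart}(1) and (4), the subset $\{c\geq m\}\subset V_N$ has dimension at most $n-m$. In particular $W=\Ig^b_N\cap\{c=0\}$ is a smooth dense open subset, and $A|_W=\Lambda[n]$. Let $i$ be the inclusion of its complement.

For $r\geq1$, the sheaf $\cH^r(\cP_{V_N})$ is supported on $\{c\geq r+1\}$, by \eqref{eq:supp}. So for every $r\geq0$ the support of $i^*\cH^r(\cP_{V_N})$ has dimension at most $n-r-1$. This says that $i^*A\in{}^p\D^{\leq-1}$.

Now apply $\Phi_N$ to Theorem~\ref{thm:dual}. Proposition~\ref{prop:chart}(2) and (3) and Lemma~\ref{lem:an} give $A^\an\simeq(\DD A)^\an$. Thus the constructible complexes $A$ and $\DD A$ have isomorphic stalks at all closed points, and their cohomology sheaves have the same supports. It follows that $i^*\DD A\in{}^p\D^{\leq-1}$, that is, $i^!A\in{}^p\D^{\geq1}$. By \cite[1.4.24]{BBD}, $A$ is the intermediate extension of $A|_W$. The last assertion is Proposition~\ref{prop:chart}(3).
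\end{proof}

\section{Stalks, perversity and Hecke operators}\label{sec:proof}

\subsection{The cohomology of the two charts}
We first define the Hecke action away from $p$. Let $f\colon\Igs^*_{K'^p}\to\Igs^*_{K^p}$ be the map given by an element of $\sG(\A_f^p)$. It preserves $c$, is proper with finite geometric fibers, and is finite \'etale over $\Igs$. All of this can be checked on $\cS^*_{K^p}$. By Lemma~\ref{lem:rigid}, the identity of $\Lambda$ and the trace $f_*\Lambda\to\Lambda$ extend uniquely from the open strata to maps
\[
f^*\IC_{\Igs^*_{K^p}}\to\IC_{\Igs^*_{K'^p}},\qquad f_*\IC_{\Igs^*_{K'^p}}\to\IC_{\Igs^*_{K^p}}.
\]
A double coset acts on $\FIC$ by a pullback followed by a trace. The same recipe defines the usual action on the intersection cohomology of Shimura and Igusa varieties.

Consider now either the Shimura chart, with $H=G(\Q_p)$ and $n=d$, or the Igusa chart, with $H=J_b(\Q_p)$ and $n=d_b$. In both cases $\cV_\infty\to\Igs^*$ factors through $[\cV_\infty/H]$. Pull $\IC_{\Igs^*}$ back to $[\cV_{\infty,C}/H]$, and let $M$ be its pushforward to $[\Spd C/H]$. This is a complex of smooth representations of $H$ \cite[Theorem V.1.1]{FS}.

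\begin{proposition}\label{prop:coh}
For $N\subset\Gamma$ open we have $M^N\simeq R\Gamma(\overline V_N,\IC)[-n]$. These isomorphisms induce an isomorphism
\[
M\simeq\varinjlim_NR\Gamma(\overline V_N,\IC)[-n]
\]
in the derived category of smooth representations of $H$. It commutes with the Hecke operators away from $p$.
\end{proposition}

\begin{proof}
Base change for $q_N$ gives
\[
M^N=R\Gamma([\cV_{\infty,C}/N],\IC_{\Igs^*})=R\Gamma(\cV_{N,C},\Phi_N\IC_{\Igs^*}).
\]
The first claim now follows from Corollary~\ref{cor:ICSh} or Theorem~\ref{thm:ICIg}, together with Lemma~\ref{lem:an}.

We have $M=\varinjlim_N M^N$. On both colimits, the action of $H$ comes from functoriality in the $H$-set $H/N$. A map $H/N'\to H/N$ induces a map $f\colon\cV_{N'}\to\cV_N$ preserving $c$. It gives two maps $f^*\cP_{\cV_N}\to\cP_{\cV_{N'}}$, one from the functors $\Phi_N$ and one from the algebraic intersection complexes. Both are the identity of $\Lambda$ on $\{c=0\}$, so they agree by Lemma~\ref{lem:rigid}. The mapping spaces in that lemma are discrete, so there are no higher compatibilities to check. The two functors of $H/N$ are therefore isomorphic.

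The same argument applies to the pullback and trace maps for a change of tame level. By Lemma~\ref{lem:rigid}, it suffices to compare them on $\{c=0\}$, where they are maps of sheaves with target $\Lambda$. Such maps are determined on any dense open subset. We may therefore restrict further to the open Shimura or Igusa variety. There all level maps are finite \'etale, and on both sides we find the usual pullback and trace.
\end{proof}

\subsection{The stalks}
\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Sheaves on $\Bun^b_G$ are identified with representations by pullback to $[\Spd C/J_b(\Q_p)]$ \cite[Proposition V.2.2]{FS}. Let $A$ be the pullback of $\IC_{\Igs^*}$ to $[\Ig^{b,*,\dagger}_C/J_b(\Q_p)]$. By proper base change and Theorem~\ref{thm:Zhang}(2), $i_b^*\FIC$ is the pushforward of $A$.

We claim that $A\to a_*a^*A$ is an isomorphism. Since $a$ is quasicompact and separated, this can be checked after base change to a geometric point $S=\Spa(C',C'^+)$ \cite[Proposition 17.6]{Sch}. The preimage of $\Ig^{b,*,\diamond}$ in $S$ is a quasicompact open subset containing the rank one point, so it is again a geometric point. The claim follows because $A|_S$ is constant, by Corollary~\ref{cor:ICSh}.

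Thus $i_b^*\FIC$ is the complex $M$ of the Igusa chart, and Proposition~\ref{prop:coh} identifies it with $V_{\IC,b}[-d_b]$.
\end{proof}

\subsection{Self-duality, local acyclicity and perversity}
\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Since $\overline\pi$ is proper, Theorem~\ref{thm:dual} gives $\DD\FIC\simeq\FIC$.

By \cite[Theorem V.7.1]{FS}, a complex $A$ on $\Bun_G$ is universally locally acyclic if and only if $(i_b^*A)^N$ is perfect for all $b$ and all open pro-$p$ subgroups $N\subset J_b(\Q_p)$. It suffices to consider small $N$, since the invariants under a larger pro-$p$ group form a direct summand. We apply this to the extension by zero of $\FIC$. By Proposition~\ref{prop:coh}, $(i_b^*\FIC)^N\simeq R\Gamma(\Ig^{b,*}_N,\IC)[-d_b]$. This complex is bounded with finite cohomology, so it is perfect when $\Lambda$ is regular.

Since $\Ig^{b,*}_N$ is affine, Artin vanishing \cite[4.1.1]{BBD} gives $V_{\IC,b}\in\D^{\leq0}$. Hence $i_b^*\FIC\in\D^{\leq d_b}$. The stack $\Bun_G^b$ is cohomologically smooth of dimension $-d_b$, so its dualizing complex sits in degree $2d_b$. By self-duality,
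\[
i_b^!\FIC\simeq R\mathcal{H}om\bigl(i_b^*\FIC,\omega_{\Bun_G^b}\bigr)\in\D^{\geq d_b}.\qedhere
\]
\end{proof}

\subsection{Intersection cohomology of Shimura varieties}
\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
We use the Shimura chart. Let $\mathrm{Div}^1_E=\Spd\Eb/\varphi^\Z=[\Spd C/W_E]$. Here $w\in W_E$ acts on $\Spd C$ by its Galois action, composed with the power of absolute Frobenius that makes it $k$-linear \cite[\S IV.7]{FS}. Since $\mu$ is minuscule, $i_1^*T_\mu[-d]$ is pullback followed by pushforward along
\[
\Bun_G\longleftarrow[\Fl/(G(\Q_p)\times\varphi^\Z)]\longrightarrow[*/G(\Q_p)]\times\mathrm{Div}^1_E,
\]
see \cite[\S IX.2]{FS} and \cite[\S8.4]{DvHKZ}. By Theorem~\ref{thm:Zhang}(1), Remark~\ref{rem:Frob} and proper base change, $i_1^*T_\mu\FIC$ is the pushforward of $\IC_{\Igs^*}[d]$ from $[\cS^*_{K^p}/(G(\Q_p)\times\varphi^\Z)]$. Its pullback along $\Spd C\to\mathrm{Div}^1_E$ is $M[d]$. Proposition~\ref{prop:coh} identifies this with $\IC(\sG,\sX)_{K^p}$, equivariantly for $G(\Q_p)$ and the Hecke operators.

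It remains to compare the actions of $W_E$. The action on $M^N$ is induced by a descent datum for $\Phi_N\IC_{\Igs^*}\simeq\cP_{\cV_N}$ along $\cV_N\to\cV_N/\varphi^\Z$. There is a second descent datum, because $\cP_{\cV_N}$ is defined over $E$ and absolute Frobenius acts trivially on the \'etale site of the diamond of $\Sh^*_{K^pN}$. The second one induces the Galois action on cohomology, since $w\in W_E$ acts on $\cV_{N,C}$ by its Galois action composed with a power of absolute Frobenius.

Both descent data restrict to the tautological one on the constant sheaf over $\{c=0\}$. By Lemma~\ref{lem:rigid} they agree. Hence the isomorphisms in the proof of Proposition~\ref{prop:coh} descend to the quotients $\cV_N/\varphi^\Z$. By the same lemma they remain compatible with all transition maps there. This gives the equivariance for $G(\Q_p)\times W_E$.
\end{proof}

\end{document}
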